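\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\bn}{\mathbf n}
\newcommand{\bg}{\mathbf g}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Div}{\operatorname{div}}
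\newcommand{\init}{\operatorname{in}}
\newcommand{\SL}{\operatorname{SL}}

\title{A sharp Castravet--Tevelev theorem for products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be the rational normal curve of multidegree $(n_1,\dots,n_k)$ in $\PP^{n_1}\times\dots\times\PP^{n_k}$, where $n_1\le\dots\le n_k$. We show that the blowups at all finite subsets of $C$ are Mori dream spaces if and only if they are all log Fano, if and only if $\sum_j\max\{0,n_j-n_1-1\}\le1$. More precisely, we decide both properties for every set of $s$ distinct points of $C$, for all but at most four values of $s$. We also show that the blowup of $\PP^n\times\PP^m$ along $C$ is log Fano for all $n$ and $m$, and we determine when the blowup along $C$ is log Fano or a Mori dream space for any number of factors, provided that $n_k$ is large.
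\end{abstract}

\section*{Introduction}

This paper is about finite generation of Cox rings for blowups of products of projective spaces. For a single factor there are two main results. The first says how many general points of $\PP^n$ can be blown up while keeping a Mori dream space or a log Fano variety. It is due to Mukai \cite{Muk04,Muk05}, Castravet--Tevelev \cite{CT06} and Araujo--Massarenti \cite{AM16}, and it extends to products of spaces of equal dimension \cite{CT06,LP17}. The second is the theorem of Castravet--Tevelev \cite[Theorem 1.2]{CT06} that the blowup of $\PP^n$ at \emph{any number} of points of a rational normal curve is a Mori dream space.

Products with factors of different dimensions were studied by Grange--Postinghel--Prendergast-Smith \cite{GPP21}, Bolognesi--Massarenti--Poma \cite{BMP23} and Postinghel--Prendergast-Smith \cite{PP24}. The last of these papers shows that $n+3$ general points of $\PP^n\times\PP^{n+1}$ lie on a distinguished rational curve of bidegree $(n,n+1)$. Using the bilinear secant varieties of this curve, it proves that the blowup $X^{n,n+1}_{n+3}$ at these points is log Fano for $n\le2$, and it asks whether this is true for every $n$.

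In this paper we find out exactly how far the analogy between such curves and the rational normal curve of $\PP^n$ goes. We allow any number of factors, of any dimensions $n_1\le\dots\le n_k$, and we let $C\subset\PP^{n_1}\times\dots\times\PP^{n_k}$ be the image of $\PP^1$ under the product of the Veronese embeddings. The answer is governed by the inequality
\begin{equation}\label{eq-balanced}
\sum_{j=1}^k\max\{0,\,n_j-n_1-1\}\le1. \tag{$\ast$}
\end{equation}
It says that every dimension is $n_1$ or $n_1+1$, except that one of them may be $n_1+2$.

Our main result is Theorem \ref{theorem-main}. For any $s\ge n_1+8$ distinct points of $C$, \emph{the blowup is log Fano if and only if it is a Mori dream space, if and only if the factors of dimension at most $s-2$ satisfy \eqref{eq-balanced}}. The inequality is sufficient for every $s$ by Theorem \ref{theorem-points-logFano}, and it is automatic for $s\le n_1+3$. In particular, the finite generation theorem of Castravet--Tevelev holds for a product exactly when \eqref{eq-balanced} does. It holds for $\PP^n\times\PP^{n+2}$, but it fails for $\PP^n\times\PP^{n+3}$ and for $\PP^n\times\PP^{n+2}\times\PP^{n+2}$. Neither direction needs the points to be general on $C$. Two special cases answer the above question of \cite{PP24} and, for all but two values of the dimension, a question of \cite{GPP21}; see Corollary \ref{corollary-general}.

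We then blow up the curve $C$ itself. Theorem \ref{theorem-curve-logFano} shows that the result is log Fano whenever the first $k-1$ factors satisfy \eqref{eq-balanced}, and hence always when $k=2$. Theorem \ref{theorem-curve} shows that, for large $n_k$, this condition is also necessary for the blowup to be a Mori dream space.

The positive results come from an explicit log canonical anticanonical divisor. It is cut out by $k+1$ block Hankel determinants of the kind that define the bilinear secant varieties of \cite{PP24}, and it is constructed in Section \ref{section-hankel}. The negative results come from Section \ref{section-fibrations}: when \eqref{eq-balanced} fails, one or two fibrations lead from the blowup to an open rational surface which has only constant regular functions, but has a line bundle with an infinite-dimensional space of sections. Section \ref{section-final} records the cases that remain open.

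\section{Preliminaries and background}\label{section-preliminaries}

The ground field $\kk$ is algebraically closed of characteristic zero, and we follow the terminology of \cite{KM98}. A normal projective variety $X$ is \emph{log Fano} if $-(K_X+\Delta)$ is ample for some effective $\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt. A smooth projective rational variety is a \emph{Mori dream space} if its Cox ring is finitely generated \cite{HK00}. By \cite[Corollary 1.3.2]{BCHM}, smooth log Fano varieties are Mori dream spaces.

Our arguments draw on the following earlier ideas.
\begin{itemize}
\item Initial terms of Hankel and block Hankel minors were studied by Conca \cite{Con98}, Sturmfels--Sullivant \cite{SS06} and Nam \cite{Nam11}. For a single Hankel block, a product of two determinants with squarefree initial term was used to control singularities in \cite{CMSV18,Sec20}.
\item The failure of finite generation caused by a non-torsion line bundle on a curve of arithmetic genus one goes back to Zariski \cite{Zar62}. For rational surfaces and complements of anticanonical curves, see Totaro \cite{Tot08} and Gross--Hacking--Keel \cite{GHK15}.
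\item For one factor, the birational models of the blowup along a curve of large degree were constructed by Thaddeus \cite{Tha94}.
\end{itemize}

\subsection{Notation}

\begin{notation}
Let $\bn=(n_1,\dots,n_k)$ with $1\le n_1\le\dots\le n_k$. We write:
\begin{itemize}
\item $P^{\bn}=\PP^{n_1}\times\dots\times\PP^{n_k}$, of dimension $N=\sum n_j$, with coordinates $x_{j,0},\dots,x_{j,n_j}$ on the $j$th factor.
\item $C\subset P^{\bn}$: the curve parametrised by $c(t)=([1:t:\dots:t^{n_j}])_j$ for $t\in\PP^1$. The group $\SL_2$ acts on $P^{\bn}$, preserving $C$ and acting transitively on it.
\item $Y^{\bn}_s$: the blowup of $P^{\bn}$ at distinct points $p_i=c(t_i)$, $1\le i\le s$, where $N\ge2$. The points are arbitrary and are left out of the notation.
\item $Z^{\bn}$: the blowup of $P^{\bn}$ along $C$, where $N\ge3$.
\item $\bn_{\le r}$: the subsequence of entries of $\bn$ which are at most $r$.
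\end{itemize}
\end{notation}

\begin{definition}
A sequence $\bn$ is \emph{nearly balanced} if it is empty or satisfies \eqref{eq-balanced}.
\end{definition}

The multiplicity of a polynomial in $\kk[x]=\kk[x_{j,i}]$ along a subvariety of $P^{\bn}$ means the least multiplicity of its multihomogeneous components. Then
\begin{align}
\Cox(Y^{\bn}_s)&=\bigoplus_{m\in\ZZ^s}\{f\in\kk[x]:\mult_{p_i}f\ge m_i\text{ for all }i\}\,T_1^{m_1}\cdots T_s^{m_s},\label{eq-coxY}\\
\Cox(Z^{\bn})&=\bigoplus_{\mu\in\ZZ}\{f\in\kk[x]:\mult_Cf\ge\mu\}\,T^{\mu}.\label{eq-coxZ}
\end{align}

\subsection{A criterion for the log Fano property}

\begin{lemma}\label{lemma-logFano}
Let $W\subset P^{\bn}$ be a smooth closed subscheme of pure codimension $e\ge2$. Let $\Delta\sim_\QQ-K_{P^{\bn}}$ be an effective $\QQ$-divisor such that $(P^{\bn},\Delta)$ is log canonical and $\Delta$ has multiplicity greater than $e-1$ along every component of $W$. Then the blowup of $P^{\bn}$ along $W$ is log Fano.
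\end{lemma}
\begin{proof}
Let $\pi\colon X\to P^{\bn}$ be the blowup. For a small rational $\epsilon>0$ write $K_X+\Delta_X=\pi^*(K_{P^{\bn}}+(1-\epsilon)\Delta)$. The hypothesis on multiplicities makes $\Delta_X$ effective. The pair $(X,\Delta_X)$ is klt, and $-(K_X+\Delta_X)\sim_\QQ-\epsilon\pi^*K_{P^{\bn}}$ is nef and big. Adding a small multiple of the exceptional divisor to $\Delta_X$ makes this class ample and keeps the pair klt.
\end{proof}

Given rational weights on the variables, let $\init f$ denote the sum of the terms of $f$ of largest weight.

\begin{lemma}\label{lemma-degeneration}
Let $f_1,\dots,f_r$ be nonzero multihomogeneous forms and let $b_i\ge0$ be rational numbers. If $(P^{\bn},\sum b_i\Div(\init f_i))$ is log canonical, then so is $(P^{\bn},\sum b_i\Div f_i)$.
\end{lemma}
\begin{proof}
The weights define a family of pairs over $\mathbb A^1$. Its fibre over $0$ is the first pair, and all other fibres are isomorphic to the second. After multiplying the coefficients by $1-\epsilon$, the fibre over $0$ is klt. So the general fibre is klt by inversion of adjunction \cite[Theorem 5.50]{KM98}. Now let $\epsilon$ tend to $0$.
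\end{proof}

\subsection{Operations that preserve finite generation}

Let $R$ be a finitely generated algebra graded by a finitely generated abelian group. We recall that the part of $R$ with degrees in a given subgroup is finitely generated, and that every graded piece is a finite $R_0$-module.

\begin{lemma}\label{lemma-reductions}
Suppose that $Y^{\bn}_s$ is a Mori dream space. Then so is the blowup obtained by any of the following operations, as long as the dimension stays at least $2$:
\begin{enumerate}
\item[(a)] forgetting a point;
\item[(b)] forgetting a factor;
\item[(c)] if $n_1\ge2$, projecting every factor from $p_s$, which replaces each $n_j$ by $n_j-1$ and $s$ by $s-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_j$ denote the degree in the $j$th set of variables. The new Cox rings are the parts of \eqref{eq-coxY} where $m_s=0$, $d_j=0$ and $m_s=\sum d_j$, respectively. To see this in case (c), take $t_s=\infty$. A form has multiplicity at least $\sum d_j$ at $c(\infty)$ if and only if it involves none of the $x_{j,n_j}$. Its multiplicity at another point of $C$ does not change when these variables are discarded.
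\end{proof}

We will also pass to open subsets and generic fibres, so we need a version of the Mori dream property for varieties which are not complete.

\begin{definition}
A smooth variety $V$ over a field $K\supset\kk$ has \emph{property (FG)} if the $K$-algebra
\[
R(V;L_1,\dots,L_r)=\bigoplus_{a\in\ZZ^r}H^0(V,L_1^{a_1}\otimes\dots\otimes L_r^{a_r})
\]
is finitely generated for all line bundles $L_1,\dots,L_r$ on $V$.
\end{definition}

If $Y=Y^{\bn}_s$ is a Mori dream space, then it has (FG). Indeed, the ring above is the degree zero part of $\Cox(Y)[\ZZ^r]$ for a suitable grading by $\Pic(Y)$.

\begin{lemma}\label{lemma-FG}
If $V$ has (FG), then so do:
\begin{enumerate}
\item[(a)] every smooth variety isomorphic to $V$ in codimension one;
\item[(b)] every nonempty open subset of $V$;
\item[(c)] the generic fibre of a dominant morphism $V\to B$, as a variety over $K(B)$;
\item[(d)] the base change of $V$ to a finitely generated purely transcendental extension of $K$.
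\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because line bundles and their sections extend across subsets of codimension two. In (b) and (c), all line bundles extend to $V$ because $V$ is smooth. For an open subset $U$, let $D$ be the divisorial part of $V\setminus U$. Restriction gives a surjection $R(V;L_1,\dots,L_r,\OO(D))\to R(U;L_1,\dots,L_r)$, which proves (b). In (c) we may therefore assume that $B$ is affine, and then the section rings of the generic fibre are obtained by applying $-\otimes_{\OO(B)}K(B)$. Finally, $V\times\mathbb A^r$ has the same Picard group as $V$ and its section rings are polynomial rings over those of $V$. So (d) follows from (c).
\end{proof}

\section{Block Hankel determinants}\label{section-hankel}

For $a\ge1$, let $M_a$ be the matrix with $a$ rows whose columns are
\[
(x_{j,b},\,x_{j,b+1},\,\dots,\,x_{j,b+a-1})^{\mathsf T},\qquad 1\le j\le k,\quad 0\le b\le n_j-a+1.
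\]
We call this the column $(j,b)$. For $\bn=(n,n+1)$, the $a\times a$ minors of $M_a$ cut out the $(a-1)$st bilinear secant variety of $C$ \cite[Proposition 3.4]{PP24}. In general $M_a$ has rank at most one on $C$, so each $a\times a$ minor has multiplicity at least $a-1$ at every point of $C$.

Put $\theta_j=1-\frac{j}{k+1}$, so that $1>\theta_1>\dots>\theta_k>0$. We give the variable $x_{j,i}$ the \emph{position} $i+\theta_j$ and the \emph{weight} $(i+\theta_j)^2$.

\begin{proposition}\label{proposition-hankel}
Suppose that $\bn$ is nonempty and nearly balanced. Then there are integers $a_0,\dots,a_k\ge1$ and $a_l\times a_l$ minors $F_l$ of $M_{a_l}$ such that:
\begin{enumerate}
\item[(a)] $\init(F_0)\cdots\init(F_k)$ is the product of all the variables, up to sign;
\item[(b)] every column $(j,b)$ of $F_k$ has $b\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the variables as $z_0,\dots,z_{N+k-1}$ in order of increasing position. A half-open interval of length one contains the position of at most one variable from each factor. We deduce three estimates.
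\begin{enumerate}
\item[(1)] The positions of $z_q$ and $z_{q+k+1}$ differ by more than $1$.
\item[(2)] If $z_q=x_{j,i}$, then $q<k(i+1)$.
\item[(3)] At most $k(n_j-i+1)$ variables come after $x_{j,i}$.
\end{enumerate}
For (1), the positions of $z_q$ and $z_{q+k}$ already differ by at least $1$. For (2), the positions of $z_0,\dots,z_q$ lie in $(0,i+1)$. For (3), at most $k(n_j-i)$ variables have position in $(i+\theta_j,n_j+\theta_j]$, so it is enough to show that at most $k$ variables come after $x_{j,n_j}$. A factor of index $l<j$ contributes at most one. A factor of index $l>j$ contributes $n_l-n_j\le1+\max\{0,n_l-n_1-1\}$. By \eqref{eq-balanced}, the total is at most $(k-1)+1$.

Now divide the variables into $k+1$ classes according to the residue of $q$ modulo $k+1$. Every class is nonempty, since $N\ge1$. Fix $0\le l\le k$, let $a=a_l$ be the size of the class of $z_l$, and write
\[
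z_{l+r(k+1)}=x_{j_r,i_r},\qquad b_r=i_r-r\qquad(0\le r\le a-1).
\]
By (2) we have $l+rk<k(i_r+1)$. Hence $b_r\ge0$, and $b_r\ge1$ if $l=k$. By (3) we have $(a-1-r)(k+1)\le k(n_{j_r}-i_r+1)$. Hence $a-1-r\le n_{j_r}-i_r$, that is, $b_r\le n_{j_r}-a+1$. So each $(j_r,b_r)$ is a column of $M_a$. Let $F_l$ be the determinant with these columns.

The numbers $\gamma_r=b_r+\theta_{j_r}$ are strictly increasing by (1). Numbering the rows from $0$, the entry in row $u$ and column $r$ has weight $(\gamma_r+u)^2$. By the rearrangement inequality, the identity is the only permutation $\sigma$ maximising $\sum_r(\gamma_r+\sigma(r))^2$. So $\init F_l$ is the diagonal term, which is the product of the variables in the class of $z_l$.
\end{proof}

\begin{corollary}\label{corollary-complement}
Suppose that $\bn$ is nonempty and nearly balanced, and let $p\in C$. Then there is a divisor $\Delta_p\in|-K_{P^{\bn}}|$ such that $(P^{\bn},\Delta_p)$ is log canonical, $\Delta_p$ has multiplicity at least $N-1$ at every point of $C$, and $\mult_p\Delta_p\ge N$.
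\end{corollary}
\begin{proof}
Using the action of $\SL_2$, assume that $p=c(0)$, and take $\Delta_p=\Div(F_0\cdots F_k)$. By (a) this divisor is anticanonical and degenerates to the toric boundary, so the pair is log canonical by Lemma \ref{lemma-degeneration}. Its multiplicity at any point of $C$ is at least
\[
\sum_{l=0}^k(a_l-1)=(N+k)-(k+1)=N-1.
\]
By (b), all entries of the determinant $F_k$ vanish at $c(0)$. So $F_k$ has multiplicity at least $a_k$ there.
\end{proof}

\begin{example}
For $\PP^2\times\PP^3$, with coordinates $x_i$ and $y_i$, the order of the variables is $y_0,x_0,y_1,x_1,y_2,x_2,y_3$, and the construction gives
\[
F_0=\begin{vmatrix}y_0&x_0&y_1\\y_1&x_1&y_2\\y_2&x_2&y_3\end{vmatrix},\qquad
F_1=\begin{vmatrix}x_0&y_1\\x_1&y_2\end{vmatrix},\qquad
F_2=\begin{vmatrix}y_1&x_1\\y_2&x_2\end{vmatrix}.
\]
The first determinant defines the bilinear secant divisor used in \cite{PP24} to study $X^{2,3}_5$.
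\end{example}

\section{Fibrations and infinite generation}\label{section-fibrations}

In this section the parameters $t_1,\dots,t_s$ are distinct elements of $\kk^*$, which can always be arranged using $\SL_2$. We put $Q(t)=\prod_i(t-t_i)$.

\begin{notation}
Let $\bg=(g_1,\dots,g_r)$ be positive integers. Let $K\supset\kk$ be a field containing elements $a_{ij}$, for $1\le i\le s$ and $1\le j\le r$, which are algebraically independent over $\kk$. We write:
\begin{itemize}
\item $\TT_{\bg}$: the total space of $\bigoplus_j\OO(g_j)$ over $\PP^1_K$. It has coordinates $(t,y_j)$ for $t\ne\infty$ and $(t^{-1},t^{-g_j}y_j)$ for $t\ne0$.
\item $V_{\bg,s}$: the blowup of $\TT_{\bg}$ at the $s$ points $q_i=(t_i,a_{i1},\dots,a_{ir})$.
\end{itemize}
\end{notation}

\subsection{A fibration on blowups with a factor \texorpdfstring{$\PP^1$}{P1}}

The next result explains why no generality assumption on the $p_i$ will be needed: the base of the fibration supplies the general parameters.

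\begin{proposition}\label{proposition-fibration}
Let $\bn=(1,m_1,\dots,m_r)$, and suppose that $g_j=s-m_j-1\ge1$ for all $j$. If $Y^{\bn}_s$ is a Mori dream space, then $V_{\bg,s}$ has (FG) over $K=\kk(a_{ij})$.
\end{proposition}
\begin{proof}
Let $t$ be the coordinate on $\PP^1$, and in this proof let $x_{j,l}$ be the coordinates on $\PP^{m_j}$. Consider the rational map
\[
\varphi\colon Y^{\bn}_s\dashrightarrow B=\prod_j\PP^{m_j-1},\qquad
\varphi=\big([x_{j,l+1}-tx_{j,l}]_{0\le l<m_j}\big)_j .
\]
Let $W_j\subset P^{\bn}$ be the locus where the forms defining the $j$th component vanish. Let $Y^\circ\subset Y^{\bn}_s$ be the complement of the strict transforms of the $W_j$. The functions $t-t_i$ and $\xi_{j,l}=(x_{j,l+1}-tx_{j,l})/x_{j,0}$ are local coordinates at $p_i$. In these coordinates $W_j$ is the linear space $\{\xi_{j,l}=0\text{ for all }l\}$, and $\varphi$ is a product of linear projections. So $\varphi$ is a morphism on $Y^\circ$.

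Let $h_j\in K[t]$ be the polynomial of degree less than $s$ with $h_j(t_i)=a_{ij}$, and expand
\[
h_j/Q=\sum_{l\ge0}\eta_{j,l}\,t^{-l-1}.
\]
The elements $\eta_{j,0},\dots,\eta_{j,s-1}$ are obtained from $a_{1j},\dots,a_{sj}$ by an invertible linear substitution. Thus $\eta=([\eta_{j,0}:\dots:\eta_{j,m_j-1}])_j$ is the generic point of $B$, and $K$ is purely transcendental over $\kk(B)$. By Lemma \ref{lemma-FG}, the fibre $\Phi$ of $Y^\circ\to B$ over the $K$-point $\eta$ has (FG). We show that $\Phi$ is isomorphic to $V_{\bg,s}$ in codimension one.

First we describe $\Phi$ away from the exceptional divisors. Where $t\ne\infty$, there is a unique choice of homogeneous coordinates with $x_{j,l+1}-tx_{j,l}=\eta_{j,l}$. So this part of $\Phi$ is an affine space with coordinates $t$ and $\lambda_j=x_{j,0}$. In the same way, the part where $t\ne0$ is an affine space with coordinates $t^{-1}$ and
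\[
\lambda_j'=t\,x_{j,m_j}=t^{m_j+1}\Big(\lambda_j+\sum_{l<m_j}\eta_{j,l}\,t^{-l-1}\Big).
\]
Near the exceptional divisor $E_i$, the variety $\Phi$ is open in the strict transform of the linear space $\xi_{j,l}=\eta_{j,l}/\lambda_j$, which has coordinates $t-t_i$ and $1/\lambda_j$. So $E_i\cap\Phi$ is irreducible, and at its generic point it is the divisor $t=t_i$ in the chart with coordinates $t$ and $(t-t_i)\lambda_j$.

Define a birational map $\Phi\dashrightarrow V_{\bg,s}$ over $\PP^1$ by
\[
y_j=Q(t)\lambda_j+h_j(t).
\]
It is an isomorphism where $t\ne t_1,\dots,t_s,\infty$. It is also an isomorphism near $t=\infty$, because
\[
t^{-g_j}y_j=t^{-s}Q(t)\Big(\lambda_j'+\sum_{l\ge m_j}\eta_{j,l}\,t^{m_j-l}\Big),
\]
where $t^{-s}Q(t)$ is a unit at infinity and the sum is a rational function of $t$ which is regular there.

Over $t=t_i$ each of the two varieties has exactly two prime divisors. The coordinates $(t,(t-t_i)\lambda_j)$ are equivalent to $(t,y_j)$, so $E_i\cap\Phi$ corresponds to the strict transform of the fibre of $\TT_{\bg}$. The coordinates $(t,\lambda_j)$ are those of a chart of the blowup of $q_i$, so the other divisor of $\Phi$ corresponds to the exceptional divisor over $q_i$. We conclude by Lemma \ref{lemma-FG}(a).
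\end{proof}

\subsection{Three surfaces}

Now let $r=1$. Let $S$ be the blowup of the Hirzebruch surface $\mathbb F_g\supset\TT_g$ at $q_1,\dots,q_s$, so that $V_{g,s}$ is the complement in $S$ of the negative section $\Sigma$. Write $f$ for the class of a fibre, $H=\Sigma+gf$, and $E$ for the sum of the exceptional curves. In three cases we define classes $\Gamma$ and $\delta$ as follows.
\[
\begin{array}{c|c|c|c}
(g,s)&\Gamma&\delta&-K_S\\\hline
(1,9)&3H-E&\Gamma&\Gamma-\Sigma\\
(2,8)&2H-E&\Gamma&\Gamma\\
(4,9)&H+2f-E&\Sigma+2\Gamma=3H-2E&\Gamma+\Sigma
\end{array}
\]
In each case $h^0(\Gamma+E)=s+1$, so $\Gamma$ is effective. Moreover
\begin{equation}\label{eq-delta}
\delta^2=\delta\cdot K_S=\delta\cdot\Sigma=0,\qquad\delta\cdot f>0.
\end{equation}

\begin{proposition}\label{proposition-surfaces}
In each of the three cases, $|\Gamma|$ has a unique member, and its complement $U_{g,s}$ in $V_{g,s}$ does not have (FG).
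\end{proposition}
\begin{proof}
We claim that $h^0(S,n\delta)=1$ for all $n\ge0$. By semicontinuity, it is enough to prove this for one choice of points $q_i\in\TT_g(\kk)$ lying over the given $t_i$.

Suppose that $g=1$ or $2$. Choose an elliptic curve with two points $q,q'$ whose difference is not torsion. We can embed it in $\TT_g$, as a member of $|3H|$ or $|2H|$ respectively, so that $q$ and $q'$ both lie over $t_1$. For $g=1$, project a plane cubic model from a general point of the line through $q$ and $q'$. For $g=2$, use the double cover given by $|q+q'|$. Choose points $q_2,\dots,q_s$ on the curve over $t_2,\dots,t_s$. For at least one of the choices $q_1=q$ and $q_1=q'$, the normal bundle of the strict transform $\Gamma$ is not torsion. It has degree zero, so $h^0(n\Gamma)=h^0((n-1)\Gamma)$ for all $n\ge1$.

Suppose that $g=4$. Choose $\beta\in\kk^*$ such that $\beta^3/Q(0)^2$ is not a root of unity. Take the $q_i$ on the irreducible curve $ty=t^6+\beta$, and let $\Gamma$ be its strict transform. A section of $n\delta$, for $n\ge1$, is a polynomial
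\[
F(t,y)=\sum_{j=0}^{3n}F_j(t)y^j,\qquad\deg F_j\le4(3n-j),
\]
of multiplicity at least $2n$ at each $q_i$. Its restriction to $\Sigma$ is the constant $\gamma=F_{3n}$. The polynomial $t^{3n}F(t,(t^6+\beta)/t)$ is divisible by $Q^{2n}$ and has degree at most $18n$. Its coefficient of $t^{18n}$ is $\gamma$, so it equals $\gamma Q^{2n}$. Comparing constant terms gives $\gamma\beta^{3n}=\gamma Q(0)^{2n}$, and therefore $\gamma=0$. So the section vanishes on both $\Sigma$ and $\Gamma$. Since $(n\delta-\Sigma-\Gamma)\cdot\Gamma=-1$, it vanishes on $\Sigma+2\Gamma$. Thus $h^0(n\delta)=h^0((n-1)\delta)$, and the claim is proved.

Return to the surface $S$ over $K$. The claim shows that $|\Gamma|$ has a unique member. A regular function on $U=U_{g,s}$ is a section of $n\delta+b\Sigma$ for some $n,b\ge0$. This class is negative on $\Sigma$ when $b>0$, so its sections come from $n\delta$. Hence $H^0(U,\OO)=K$. On the other hand, \eqref{eq-delta} and Riemann--Roch give
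\[
\dim H^0(U,\OO(f))\ge h^0(S,f+n\delta)\ge2+n\,\delta\cdot f
\]
for all $n\ge0$. So the degree one part of $R(U;\OO(f))$ is not a finite module over the degree zero part, and this ring is not finitely generated.
\end{proof}

\subsection{A threefold}

\begin{proposition}\label{proposition-threefold}
The threefold $V_{(5,5),9}$ does not have (FG) over $K=\kk(a_{ij})$.
\end{proposition}
\begin{proof}
We find a pencil on it whose generic member, with the base locus removed, is $U_{4,9}$. Let $\mathcal L$ be the $11$-dimensional space of sections of the pullback of $\OO(6)$ to $\TT_{(5,5)}$. Its elements are
\[
F=l_1(t)y_1+l_2(t)y_2+b(t),\qquad\deg l_j\le1,\quad\deg b\le6.
\]
Suppose that $l_1$ and $l_2$ are linearly independent. Then $b=-l_1b_1-l_2b_2$ for some $b_1,b_2$ of degree at most $5$, and the formulas
\[
y_1=b_1+l_2w,\qquad y_2=b_2-l_1w
\]
identify $\TT_4$, with coordinates $(t,w)$, with the smooth surface $\{F=0\}$. Restriction to this surface identifies $\mathcal L/\langle F\rangle$ with the space of expressions $A(t)w+A'(t)$ with $\deg A\le2$ and $\deg A'\le6$. This is the space of sections of $H+2f$ on $\mathbb F_4$.

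Now take the $11$ coefficients of $F$ and $9$ further elements $w_1,\dots,w_9$ to be indeterminates, and let $K'$ be the field they generate. Let $q_i=(t_i,a_{i1},a_{i2})$ be the point of $\{F=0\}$ with $w=w_i$. By Proposition \ref{proposition-surfaces}, exactly one member of $|H+2f|$ passes through these points. So the elements of $\mathcal L$ vanishing at all the $q_i$ form a two-dimensional space, which is defined over $\kk(a_{ij})$ and contains $F$. The field $K'$ is generated by the $18$ elements $a_{ij}$ and the two coordinates of $F$ in a basis of this space. Since $K'$ has transcendence degree $20$, these generators are algebraically independent. In other words, the blowup at the $q_i$ is $V_{(5,5),9}$, and $F$ is the generic member of a pencil on it.

The strict transform of $\{F=0\}$ is $V_{4,9}$, and the base locus of the pencil cuts out on it the unique member of $|\Gamma|$. So the generic fibre of the morphism defined by the pencil off its base locus becomes $U_{4,9}$ over the purely transcendental extension $K'$. The result follows from Lemma \ref{lemma-FG} and Proposition \ref{proposition-surfaces}.
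\end{proof}

\section{Birational geometry of \texorpdfstring{$Y^{\bn}_s$}{Y}}\label{section-points}

\subsection{The log Fano property}

\begin{theorem}\label{theorem-points-logFano}
If $\bn_{\le s-2}$ is nearly balanced, then $Y^{\bn}_s$ is log Fano for every choice of $s\ge1$ distinct points of $C$.
\end{theorem}
\begin{proof}
Write $P^{\bn}=P'\times P''$, where $P'$ is the product of the factors of dimension at most $s-2$. In each factor $\PP^{n_j}$ of $P''$ the images of the $p_i$ are linearly independent, so we can choose coordinates in which they are coordinate points. The corresponding toric boundary $\Delta''$ of $P''$ has multiplicity $\dim P''$ at the image of each $p_i$.

If $P'$ is a point, put $\Delta'=0$. Otherwise let $p_i'$ be the image of $p_i$ in $P'$, and average the divisors of Corollary \ref{corollary-complement}:
\[
\Delta'=\frac1s\sum_{i=1}^s\Delta_{p'_i}.
\]
Discrepancies are affine functions of the boundary, so $(P',\Delta')$ is log canonical. The multiplicity of $\Delta'$ at each $p_i'$ is at least $\dim P'-1+1/s$.

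Let $\Delta$ be the sum of the pullbacks of $\Delta'$ and $\Delta''$. Then $\Delta\sim_\QQ-K_{P^{\bn}}$, the pair $(P^{\bn},\Delta)$ is log canonical, and $\mult_{p_i}\Delta>N-1$ for every $i$. We conclude by Lemma \ref{lemma-logFano}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{theorem-main}
Let $s\ge n_1+8$, and let $p_1,\dots,p_s$ be any distinct points of $C$. The following are equivalent:
\begin{enumerate}
\item[(a)] $Y^{\bn}_s$ is log Fano;
\item[(b)] $Y^{\bn}_s$ is a Mori dream space;
\item[(c)] $\displaystyle\sum_{j\,:\,n_j\le s-2}\max\{0,n_j-n_1-1\}\le1$.
\end{enumerate}
In particular, the blowups of $P^{\bn}$ at all finite subsets of $C$ are Mori dream spaces if and only if they are all log Fano, if and only if $\bn$ is nearly balanced.
\end{theorem}
\begin{proof}
Theorem \ref{theorem-points-logFano} shows that (c) implies (a), and (a) implies (b) by \cite{BCHM}. Suppose that (b) holds and (c) fails. Then either some $n_j$ satisfies $n_1+3\le n_j\le s-2$, or two of the $n_j$ are equal to $n_1+2$. Using Lemma \ref{lemma-reductions}, forget all factors except these and the first, and then project $n_1-1$ times. At least $9$ points remain, and we obtain one of the following Mori dream spaces:
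\[
Y^{(1,m)}_{s'}\ \text{ with } m\ge4,\ s'\ge\max\{9,m+2\},\qquad\text{or}\qquad Y^{(1,3,3)}_{s'}\ \text{ with } s'\ge9.
\]
Forget further points until the number in the second column of the table below is left. Proposition \ref{proposition-fibration} shows that the variety in the third column has (FG).
\[
\begin{array}{c|c|c}
\text{dimensions}&\text{points}&\text{variety}\\\hline
(1,4)&9&V_{4,9}\\
(1,5)&8&V_{2,8}\\
(1,6)&9&V_{2,9}\\
(1,m),\ m\ge7&m+2&V_{1,m+2}\\
(1,3,3)&9&V_{(5,5),9}
\end{array}
\]
The last row contradicts Proposition \ref{proposition-threefold}. The complement of an exceptional curve in $V_{g,s}$ is the complement of a point in $V_{g,s-1}$. So, by Lemma \ref{lemma-FG}, each of the other rows implies that one of $U_{4,9}$, $U_{2,8}$, $U_{1,9}$ has (FG). This contradicts Proposition \ref{proposition-surfaces}.

The last assertion follows from Theorem \ref{theorem-points-logFano} and from the equivalence for $s\ge\max\{n_1+8,n_k+2\}$.
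\end{proof}

When general points lie on a curve equivalent to $C$, we obtain statements about the blowup $X^{n,m}_s$ of $\PP^n\times\PP^m$ in $s$ general points. Part (a) below answers \cite[Question 8.3]{PP24}, and part (b) answers \cite[Question 6.13]{GPP21} for $m\ge7$.

\begin{corollary}\label{corollary-general}
\begin{enumerate}
\item[(a)] If $m_1,\dots,m_r>n$, then the blowup of $\PP^n\times\PP^{m_1}\times\dots\times\PP^{m_r}$ in $n+3$ general points is log Fano. In particular $X^{n,n+1}_{n+3}$ is log Fano for every $n$.
\item[(b)] If $m\ge7$ and $s\ge m+2$, then $X^{1,m}_s$ is not a Mori dream space.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the images of the points in $\PP^n$ lie on a rational normal curve, and this determines parameters $t_i$. In $\PP^{m_j}$, any two ordered sets of $n+3$ linearly general points are projectively equivalent. So the points lie on $C$ in suitable coordinates, and Theorem \ref{theorem-points-logFano} applies.

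In (b) we may assume that $s=m+2$, since the proof of Lemma \ref{lemma-reductions}(a) applies to arbitrary points. The images in $\PP^1$ give the $t_i$, and the points lie on $C$ for the same reason as before. Now apply Theorem \ref{theorem-main}.
\end{proof}

\section{Birational geometry of \texorpdfstring{$Z^{\bn}$}{Z}}\label{section-curve}

In this section $k\ge2$. We write $\bn'=(n_1,\dots,n_{k-1})$ and $m=n_k$, so that $P^{\bn}=P^{\bn'}\times\PP^m$. We denote the coordinates on $P^{\bn'}$ by $x$ and those on $\PP^m$ by $y_0,\dots,y_m$.

\subsection{The log Fano property}

\begin{theorem}\label{theorem-curve-logFano}
If $\bn'$ is nearly balanced, then $Z^{\bn}$ is log Fano. In particular, the blowup of $\PP^n\times\PP^m$ along $C$ is always log Fano.
\end{theorem}
\begin{proof}
Apply Proposition \ref{proposition-hankel} to $\bn'$ to get determinants $F_0,\dots,F_{k-1}$. Let $G=F_{k-1}$, let $a$ be its size, and let $(j_r,b_r)$ be its columns. We have $1\le b_r\le n_{j_r}-a+1$, so $a\le m$. We can therefore form the minor $G'$ of size $a+1$ of the matrix $M_{a+1}$ of $P^{\bn}$ with columns $(j_r,b_r-1)$ and $(y_0,\dots,y_a)^{\mathsf T}$. It has multiplicity at least $a$ along $C$. It has the same multidegree as $G$ in $x$, and degree one in $y$.

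Give the variables $x$ their weights from Section \ref{section-hankel}, and give the $y_i$ weight zero. Expand $G'=\sum_{u=0}^a\pm y_uG_u$, where $G_u$ omits row $u$, so that $G_0=G$. For $u\ge1$, each entry of $G_u$ has weight at most that of the corresponding entry of $G_0$, with strict inequality in the top row. Hence
\[
\init G'=\pm y_0\init G.
\]

By Corollary \ref{corollary-complement} for one factor, there is $\Theta\in|-K_{\PP^m}|$ with $(\PP^m,\Theta)$ log canonical and with multiplicity at least $m-1$ along the rational normal curve. The representation of $\SL_2$ on $\kk^{m+1}$ is irreducible. So, after replacing $\Theta$ by a general translate, the hyperplane $\Div y_0$ contains none of the finitely many log canonical centres of $(\PP^m,\Theta)$. Then $(\PP^m,\Theta+\epsilon\Div y_0)$ is log canonical for a small rational $\epsilon>0$. On $P^{\bn}$, put
\[
\Delta=\sum_{l=0}^{k-2}\Div F_l+(1-\epsilon)\Div G+\epsilon\Div G'+\Big(1-\frac{\epsilon}{m+1}\Big)\Theta\ \sim_\QQ\ -K_{P^{\bn}}.
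\]
On taking initial forms, $\Delta$ becomes the sum of the pullbacks of the toric boundary of $P^{\bn'}$ and of $\epsilon\Div y_0+(1-\frac\epsilon{m+1})\Theta$. So $(P^{\bn},\Delta)$ is log canonical by Lemma \ref{lemma-degeneration}. Finally,
\[
\mult_C\Delta\ge(N-m-1)+\epsilon+\Big(1-\frac\epsilon{m+1}\Big)(m-1)=N-2+\frac{2\epsilon}{m+1}.
\]
Since $C$ has codimension $N-1$, Lemma \ref{lemma-logFano} applies.
\end{proof}

\subsection{The classification for a large last factor}

A general point of $\PP^{2s-1}$ lies in the span of a unique set of $s$ points of the rational normal curve. In this way a large last factor singles out $s$ points of $C$, and we can bring in Theorem \ref{theorem-main}.

\begin{proposition}\label{proposition-transfer}
Suppose that $\dim P^{\bn'}\ge2$, $s\ge2$ and $m\ge2s-1$. Let $t_1,\dots,t_s$ be indeterminates and $K=\kk(t_1,\dots,t_s)$. Let $Y$ be the blowup of $P^{\bn'}_K$ at the points $p_i=c(t_i)$. If $\Cox(Z^{\bn})$ is finitely generated, then so is $\Cox(Y)$.
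\end{proposition}
\begin{proof}
On $K[x][w_1^{\pm1},\dots,w_s^{\pm1}]$ define valuations
\[
v_i\Big(\sum_\alpha f_\alpha w^\alpha\Big)=\min_\alpha\Big\{\mult_{p_i}f_\alpha+\sum_{l\ne i}\alpha_l\Big\},
\]
and let $R=\bigoplus_{\mu\in\ZZ}\{f:v_i(f)\ge\mu\text{ for all }i\}\,T^\mu$. By \eqref{eq-coxY}, the rule
\[
f_\alpha w^\alpha T^\mu\longmapsto f_\alpha\prod_iT_i^{\,\mu-\sum_{l\ne i}\alpha_l}
\]
defines a homomorphism $R\to\Cox(Y)$. It is surjective, as one sees by taking $\mu=\sum_l\alpha_l$. So it is enough to show that $R$ is finitely generated.

Define $\rho\colon\kk[x,y]\to K[x,w]$ by fixing $x$ and setting $\rho(y_b)=\sum_lw_lt_l^b$. We claim that
\begin{equation}\label{eq-valuations}
v_i(\rho f)\ge\mult_Cf,\quad\text{with equality if } f\in\kk[x,y_0,\dots,y_{2s-1}].
\end{equation}
We may assume that $i=1$ and that $f$ is multihomogeneous. Put $\nu(t)=(1,t,\dots,t^m)$, and let $\Lambda\subset\PP^m$ be the span of the $\nu(t_l)$. Then $v_1(\rho f)$ is the multiplicity of the restriction of $f$ to $P^{\bn'}\times\Lambda$ at the point $(p_1,[\nu(t_1)])$, which is the generic point of $C$. This gives the inequality.

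For the equality we may assume that $m=2s-1$. The leading form $\bar f$ of $f$ at this point is defined over $\kk(t_1)$, and it is invariant under translation by the tangent vector of $C$. If the inequality were strict, $\bar f$ would vanish on the tangent space of $P^{\bn'}\times\Lambda$. It would then vanish on all vectors
\[
\Big(u,\ \tau\nu'(t_1)+\sum_{l\ge2}w_l\nu(t_l)\Big)\in T_{p_1}P^{\bn'}\oplus K^{2s}/\langle\nu(t_1)\rangle,
\]
identically in $u$, $\tau$, $w_2,\dots,w_s$ and $t_2,\dots,t_s$. The $2s$ vectors $\nu(t_l)$ and $\nu'(t_l)$ form a basis, so this parametrisation has surjective differential at a general point and is dominant. Hence $\bar f=0$, a contradiction. This proves \eqref{eq-valuations}.

Let $D=\det(y_{b+b'})_{0\le b,b'<s}$ and $W=w_1\cdots w_s$. Then $\rho(D)=\prod_{i<l}(t_i-t_l)^2\,W$, and $v_i(W)=s-1$ for all $i$. So $WT^{s-1}$ is a unit of $R$. By \eqref{eq-coxZ} and \eqref{eq-valuations}, $\rho$ maps $\Cox(Z^{\bn})$ into $R$, and $DT^{s-1}\in\Cox(Z^{\bn})$. We finish by showing that $R$ is generated over $K$ by the image of $\Cox(Z^{\bn})$ and $(WT^{s-1})^{-1}$.

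The symmetric group $S_s$ acts on $R$ by permuting the pairs $(t_l,w_l)$. By Galois descent, $R$ is spanned over $K$ by invariant elements $fT^\mu$. After multiplying by a power of $WT^{s-1}$, we may assume that $f$ is a polynomial in $w$. The invariant linear forms $\rho(y_0),\dots,\rho(y_{s-1})$ span the same $K$-vector space as the $w_l$. So $f$ is a polynomial in $x$ and these forms, with coefficients in $K^{S_s}$. Clearing denominators, we may assume that the coefficients are polynomials in the elementary symmetric functions $\sigma_1,\dots,\sigma_s$ of the $t_l$.

The sequence $\rho(y_b)$ satisfies the linear recurrence with characteristic polynomial $\prod_l(t-t_l)$. By Cramer's rule, each $\sigma_r\,\rho(D)$ lies in $\rho(\kk[y_0,\dots,y_{2s-1}])$. So $\rho(D)^qf=\rho(\tilde f)$ for some $q\ge0$ and some $\tilde f\in\kk[x,y_0,\dots,y_{2s-1}]$. The equality in \eqref{eq-valuations} gives $\mult_C\tilde f\ge\mu+q(s-1)$. Hence $\tilde fT^{\mu+q(s-1)}\in\Cox(Z^{\bn})$, as required.
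\end{proof}

\begin{theorem}\label{theorem-curve}
Suppose that $n_k\ge\max\{2n_1+15,\,2n_{k-1}+3\}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $Z^{\bn}$ is log Fano;
\item[(b)] $Z^{\bn}$ is a Mori dream space;
\item[(c)] $(n_1,\dots,n_{k-1})$ is nearly balanced.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{theorem-curve-logFano} and \cite{BCHM}, it remains to show that (b) implies (c), and we may assume that $k\ge3$. Put $s=\max\{n_1+8,n_{k-1}+2\}$, so that $n_k\ge2s-1$. By Proposition \ref{proposition-transfer}, a blowup $Y^{\bn'}_s$ over the algebraic closure of $K$ is a Mori dream space. Theorem \ref{theorem-main}, applied over that field, gives (c).
\end{proof}

\begin{remark}
The $2\times2$ minors of $M_2$ generate the prime ideal $I$ of the rational normal scroll of type $\bn$, and \eqref{eq-coxZ} is the extended symbolic Rees algebra of $I$. So $\bigoplus_{\mu\ge0}I^{(\mu)}$ is Noetherian for every surface scroll, and for every threefold scroll with $n_2\le n_1+2$. In the range of Theorem \ref{theorem-curve}, condition (c) is necessary and sufficient for it to be Noetherian.
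\end{remark}

\section{Final remarks and open questions}\label{section-final}

If $\bn$ is nearly balanced, Theorem \ref{theorem-points-logFano} applies for every $s$. For any other $\bn$, it applies when $s\le n_1+3$, and Theorem \ref{theorem-main} applies when $s\ge n_1+8$. We do not have a complete answer in between.

\begin{question}
Suppose that $n_1+4\le s\le n_1+7$ and that $\bn_{\le s-2}$ is not nearly balanced. When is $Y^{\bn}_s$ log Fano or a Mori dream space?
\end{question}

The proof of Theorem \ref{theorem-main} does rule out $Y^{(n,n+4)}_{n+7}$, which projects to $Y^{(1,5)}_8$. For two factors $\PP^n\times\PP^m$ this leaves only five values of $(m-n,s-n)$, namely $(3,5)$, $(3,6)$, $(3,7)$, $(4,6)$ and $(5,7)$.

For the blowup along the curve, our obstruction needs the last factor to be about twice as large as the others.

\begin{question}
Suppose that $(n_1,\dots,n_{k-1})$ is not nearly balanced and that $n_k$ is below the bound of Theorem \ref{theorem-curve}. When is $Z^{\bn}$ a Mori dream space? Can it be a Mori dream space without being log Fano?
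\end{question}

\end{document}
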